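\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ext}{\bigwedge\nolimits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fR}{\mathfrak{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{An optimal Tachibana-type theorem in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact manifold of sufficiently large dimension $n$ with divergence free Weyl tensor and $(n-1)$-nonnegative curvature operator is locally symmetric or conformal to a spherical space form. The constant $n-1$ is optimal. In every dimension $n\geq4$ the conclusion holds with the constant $\frac{n(n-1)}{n+2}>n-3$. The method also applies to K\"ahler manifolds with divergence free Bochner tensors.
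\end{abstract}

\maketitle

\section*{Introduction}

This paper asks how much positivity is needed in Tachibana's theorem \cite{Tac}, which says that a compact manifold with harmonic curvature and nonnegative curvature operator is locally symmetric. For a real number $k\geq1$, an operator with eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$ is called \emph{$k$-nonnegative} if
\[
\lambda_1+\ldots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}\geq0.
\]
The condition becomes weaker as $k$ grows. All manifolds are connected and without boundary.

Tran \cite{Tran} extended Tachibana's theorem to manifolds with divergence free Weyl tensors, where conformally flat metrics appear as a second alternative. Petersen-Wink \cite[Theorem A]{PW22} proved that such a manifold is locally symmetric or conformal to a spherical space form as soon as its curvature operator is $\lfloor\frac{n-1}{2}\rfloor$-nonnegative; see also Colombo-Mariani-Rigoli \cite{CMR}. For Einstein manifolds, Li-Petersen \cite{LP} recently raised the constant to $\frac{2(n-1)}{3}$. They also showed that beyond this value the curvature term in the Bochner formula can be negative.

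The constant cannot exceed $n-1$, because of conformal deformations of $S^1\times S^{n-1}$. Our main result reaches this bound.

\begin{maintheorem}\label{ThmA}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq10^6$ whose Weyl tensor is divergence free.

If the curvature operator is $(n-1)$-nonnegative, then $(M,g)$ is locally symmetric or conformal to a spherical space form. This fails if $n-1$ is replaced by any larger real number.
\end{maintheorem}

In the remaining dimensions we come within an additive constant of the upper bound.

\begin{maintheorem}\label{ThmB}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n\geq4$ whose Weyl tensor is divergence free.

If the curvature operator is $\frac{n(n-1)}{n+2}$-nonnegative, in particular if it is $(n-3)$-nonnegative, then $(M,g)$ is locally symmetric or conformal to a spherical space form.
\end{maintheorem}

Since $\frac{n}{n+2}\geq\frac23$, Theorem \ref{ThmB} contains the results quoted above, and it is new for Einstein metrics when $n\geq5$. Some restriction on the dimension is necessary in Theorem \ref{ThmA}: the homogeneous Sasaki-Einstein metric on $S^2\times S^3$ is a counterexample for $n=5$. The bound $10^6$ is not optimized. We do not decide whether Theorem \ref{ThmA} holds for $n=4$ or for $6\leq n<10^6$.

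For K\"ahler manifolds of complex dimension $m$ one restricts the curvature operator to $\mathfrak u(m)$. The known constants are $\lfloor\frac{m+1}{2}\rfloor$ if the Bochner tensor is divergence free \cite[Theorem B]{PW22}, and $\frac{2(m+1)}3$, on $\mathfrak{su}(m)$, if the metric is Einstein \cite{LP}. A simple version of our argument gives a constant that exceeds both for $m\geq6$.

\begin{maintheorem}\label{ThmC}
Let $(M,g)$ be a compact K\"ahler manifold of complex dimension $m\geq2$ whose Bochner tensor is divergence free.

If the K\"ahler curvature operator is $(m-1)$-nonnegative, then $(M,g)$ is locally symmetric.
\end{maintheorem}

We leave aside quaternion K\"ahler manifolds, as proofs of the LeBrun-Salamon conjecture have been announced, see e.g.\ \cite{HLW}.

To get past $\frac{2(n-1)}3$ one has to exploit the term $|\nabla W|^2$ in the Bochner formula. We use the tensor $h_{jk}=\sum W_{jpqr}W_{kpqr}$. As in Yang-Mills theory, the stress-energy tensor $h-\frac14|W|^2g$ is divergence free. We add $t$ times the classical Weitzenb\"ock formula for $h$, cf.\ \cite{BE,HMS}, to $|W|^2$ times the Bochner formula for $W$. This improves the curvature term and introduces an indefinite gradient term. The curvature term requires $t>4$ for Theorem \ref{ThmA}, and the main point is that the gradient terms allow $t=4+\frac1{58}$. Our treatment of the curvature term builds on the bracket estimate of Li-Petersen and on their idea of summing over ordered eigenvectors.

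Section \ref{SecPre} derives the integral formula. Sections \ref{SecGrad} and \ref{SecCurv} are algebraic and estimate its gradient term and its curvature term. Theorems \ref{ThmA} and \ref{ThmB} are proved in section \ref{SecWeyl}, and Theorem \ref{ThmC} in section \ref{SecKaehler}.

\section{Preliminaries}\label{SecPre}

\subsection{Tensors}
Let $V$ be a Euclidean vector space of dimension $n$. The squared norm of a tensor is the sum of the squares of all its components in an orthonormal basis. The exception is the Lie algebra $\Ext^2V=\mathfrak{so}(V)$, where the $e_i\wedge e_j$, $i<j$, are orthonormal. Endomorphisms act on tensors as derivations.

For an algebraic curvature tensor $W\neq0$ set
\[
h_{jk}=\sum_{p,q,r}W_{jpqr}W_{kpqr},\qquad x=\frac{h}{|W|^2}.
\]
Thus $h=\sum FF^*$, where $F$ runs through the skew matrices $W_{\cdot\cdot qr}$. The nonzero eigenvalues of $FF^*$ come in pairs. Hence the eigenvalues of $x$ satisfy $\frac12\geq x_1\geq\ldots\geq x_n\geq0$ and $\sum x_i=1$. For $L\in\mathfrak{so}(V)$ and $t\geq0$ let
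\[
a_t(L)=\frac{|LW|^2}{|W|^2}+t|Lx|^2.
\]
If $W$ is a Weyl tensor and $\{\Xi_\alpha\}$ is an orthonormal basis of $\mathfrak{so}(V)$, then \cite[Proposition 2.5]{PW21} gives
\begin{equation}\label{Total}
\sum_\alpha a_t(\Xi_\alpha)=4(n-1)+2t\left(n|x|^2-1\right).
\end{equation}

The following is a form of the weight principles in \cite{PW21,LP}.

\begin{lemma}\label{Weights}
Let $\lambda_1\leq\ldots\leq\lambda_N$ be $k$-nonnegative, $k<N$, and let $a_\alpha,C\geq0$. If $\sum a_\alpha\geq kC$ and $\sum(\Lambda-\lambda_\alpha)_+(a_\alpha-C)\leq0$ for all $\Lambda\in\R$, then $\sum\lambda_\alpha a_\alpha\geq0$.
\end{lemma}
\begin{proof}
With $\Lambda=\lambda_{\lfloor k\rfloor+1}\geq0$ we have
\[
\sum\lambda_\alpha a_\alpha\geq\Lambda\sum a_\alpha-\sum(\Lambda-\lambda_\alpha)_+a_\alpha\geq C\Big(k\Lambda-\sum(\Lambda-\lambda_\alpha)_+\Big)\geq0.\qedhere
\]
\end{proof}

\subsection{The Bochner technique}
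Let $(M,g)$ be compact. Let $\{\Xi_\alpha\}$ be an orthonormal eigenbasis of the curvature operator $\fR$, with eigenvalues $\lambda_\alpha$. Let $W$ be a field of algebraic curvature tensors which is divergence free and satisfies the second Bianchi identity. Divergence free Weyl and Bochner tensors have these properties, and
\begin{equation}\label{Bochner}
\Delta\tfrac12|W|^2=|\nabla W|^2+\tfrac12\sum\lambda_\alpha|\Xi_\alpha W|^2,
\end{equation}
see \cite[Sections 1--3]{PW22}. Set $\Phi=\sum\nabla_ih_{jk}\nabla_jh_{ik}$.

\begin{proposition}\label{Identity}
For every $t\in\R$,
\[
\int_M|W|^2|\nabla W|^2+t\Phi+\frac{8-t}{16}\big|\nabla|W|^2\big|^2+\frac12\sum\lambda_\alpha\left(|W|^2|\Xi_\alpha W|^2+t|\Xi_\alpha h|^2\right)=0.
\]
\end{proposition}
\begin{proof}
The two assumptions on $W$ give $(\Div h)_k=\sum W_{jpqr}\nabla_jW_{kpqr}=\frac14\nabla_k|W|^2$. Integration by parts and the Ricci identity yield, as for any symmetric $2$-tensor,
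\[
\int_M\Phi-|\Div h|^2+\frac12\sum\lambda_\alpha|\Xi_\alpha h|^2=0.
\]
Multiply \eqref{Bochner} by $|W|^2$, integrate, and add $t$ times this formula.
\end{proof}

\begin{corollary}\label{Parallel}
Let $0\leq t\leq8$ and $c>0$. Suppose that, wherever $W\neq0$,
\[
|W|^2|\nabla W|^2+t\Phi\geq c|W|^2|\nabla W|^2\quad\text{and}\quad\sum\lambda_\alpha a_t(\Xi_\alpha)\geq0.
\]
Then $W$ is parallel.
\end{corollary}
\begin{proof}
The integrand in proposition \ref{Identity} vanishes where $W=0$, so $|W|\,|\nabla W|\equiv0$. Hence $|W|^2$ is constant, and $\nabla W=0$.
\end{proof}

\section{The gradient term}\label{SecGrad}

Let $\mathcal T$ be the space of tensors $T_{ijpqr}$ which are algebraic curvature tensors in $j,p,q,r$ and whose cyclic sum over $i,j,p$ vanishes. Throughout this section $W$ is an algebraic curvature tensor with $|W|=1$, and we use an eigenbasis of $x$. For $T\in\mathcal T$, which stands for $\nabla W$, put
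\[
Z_{ijk}=\sum_{p,q,r}\left(T_{ijpqr}W_{kpqr}+T_{ikpqr}W_{jpqr}\right),\qquad\Phi=\sum Z_{ijk}Z_{jik}.
\]

\begin{proposition}\label{Gradient}
There is $c>0$ such that $|T|^2+t\Phi\geq c|T|^2$ for $0\leq t\leq4+\frac1{58}$.
\end{proposition}

We argue by duality. A tensor $H_{ijk}$ which is symmetric in $j,k$ splits orthogonally as $H=P+S$, where $S$ is totally symmetric and $P_{ijk}+P_{jki}+P_{kij}=0$. The letters $P$ and $S$ always denote tensors of these two types. Set
\[
U(H)_{ijpqr}=\sum_mH_{ijm}W_{mpqr},\qquad\Sigma(H)=\sum(x_i+x_j+x_k)H_{ijk}^2.
\]
Let $\pi$ be the orthogonal projection onto $\mathcal T$. Let $\pi_2$ be the orthogonal projection onto the larger space of tensors which are skew in $j,p$ and have vanishing cyclic sum over $i,j,p$. With
\[
G(H)=4|\pi U(H)|^2\ \leq\ G_2(H)=4|\pi_2U(H)|^2
\]
we have
\begin{equation}\label{Duality}
\langle Z,H\rangle=2\langle T,U(H)\rangle\leq|T|\,G(H)^{1/2}.
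\end{equation}

\begin{lemma}\label{TwoForms}
$G_2(P+S)\leq\frac12\Sigma(P)-6\sum x_iP_{ijk}S_{ijk}+9\Sigma(S)$.
\end{lemma}
\begin{proof}
The right hand side is an invariant expression which is linear in $x=\sum FF^*$. So it suffices to treat one skew matrix $F$, with $FF^*$ in place of $x$. Then $G_2(H)$ is the squared norm of $K_{ijp}=\sum_m(H_{ijm}F_{mp}-H_{ipm}F_{mj})$ minus the squared norm of its totally skew part.

Pass to a unitary basis of $V\otimes\mathbb C$ in which $F$ is diagonal, with eigenvalues $\sqrt{-1}f_a$. For an ordered triple $(a,b,c)$ let
\[
f=(f_a,f_b,f_c),\quad d=(f_c-f_b,f_a-f_c,f_b-f_a),\quad v=(P_{abc},P_{bca},P_{cab}),\quad s=S_{abc},
\]
and $\sigma=f_a+f_b+f_c$. Then $3G_2(P+S)$ is the sum over all triples of
\[
\sum_{\nu=1}^3d_\nu^2|v_\nu+s|^2-\frac13\Big|\sum d_\nu v_\nu\Big|^2=\frac16|d|^2|v|^2+2\operatorname{Re}\bar s\sum d_\nu^2v_\nu+|d|^2|s|^2,
\]
where we used $\sum d_\nu=\sum v_\nu=0$. Now $|d|^2=3|f|^2-\sigma^2$ and $\sum d_\nu^2v_\nu=\sum(2\sigma f_\nu-3f_\nu^2)v_\nu$. Since $4|\sigma||s||f||v|\leq\frac16\sigma^2|v|^2+24|f|^2|s|^2$, the expression is at most
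\[
\tfrac12|f|^2|v|^2-6\operatorname{Re}\bar s\sum f_\nu^2v_\nu+27|f|^2|s|^2.
\]
The $f_a^2$ are the eigenvalues of $FF^*$, so summation gives the claim.
\end{proof}

The weight $x_i+x_j+x_k$ is at most $1$ for distinct indices, but it can be as large as $\frac32$ for repeated ones. A suitable choice of $S$ removes this excess.

\begin{lemma}\label{Rows}
For every $P$ there is an $S$ such that
\[
G_2(P+S)+\tfrac14|S|^2\leq\tfrac12\Sigma(P)-\tfrac59\left(\Sigma(P)-|P|^2\right).
\]
\end{lemma}
\begin{proof}
Let $p_{ab}=\sum_{q,r}W_{abqr}^2$, so that $x_a=\sum_bp_{ab}$ and $\sum_{a<b}p_{ab}=\frac12$. Let $R_{ib}$ be the sum of the $p_{lm}$, $l<m$, with $l,m\notin\{i,b\}$. For distinct $i,b,c$ set
\[
\gamma_{ib}=x_i+2x_b-1=2p_{ib}-x_i-2R_{ib},\qquad D_{ibc}=\sum_{l\neq i,b,c}x_l.
\]
Since $P_{iii}=0$ and $P_{bib}=-\frac12P_{ibb}$, we have $\Sigma(P)-|P|^2=\sum_iE_i$, where
\[
E_i=\frac32\sum_b\gamma_{ib}P_{ibb}^2-2\sum_{b<c}D_{ibc}P_{ibc}^2
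\]
and $b,c\neq i$. Call $i$ \emph{bad} if $\gamma_{ij}>0$ for some $j\neq i$. Then $p_{ij}>\frac12x_i$, so $j$ is unique. If $i$ is not bad, then $E_i\leq0$.

\emph{Step 1: the choice of $S$.} For each bad $i$ let $S_{ijj}=S_{jij}=S_{jji}=s_i$ and $S_{iii}=\sigma_i$. All other components vanish. Let $S''$ be the part of $S$ given by the $\sigma_i$, and $H=P+S-S''$. Skew-symmetrizing $U(S'')$ in $j,p$ already gives a tensor with vanishing cyclic sum. As $x$ is diagonal and $H_{iii}=0$, it follows that
\[
G_2(H+S'')=G_2(H)+\sum_i\left(4\sigma_i\Theta_i+2x_i\sigma_i^2\right),
\]
where
\[
\Theta_i=\sum_{b,c\neq i}H_{ibc}u^i_{bc},\qquad u^i_{bc}=\sum_{q,r}W_{ibqr}W_{icqr}.
\]
Apply lemma \ref{TwoForms} to $H$ and minimize over the $\sigma_i$. This gives $G_2(P+S)+\frac14|S|^2\leq\frac12\Sigma(P)-\sum_{i\text{ bad}}\Gamma_i$ with
\[
\Gamma_i=-6(x_j-x_i)P_{ijj}s_i-\Big(27(1+\gamma_{ij})+\frac34\Big)s_i^2+\frac{16\,\Theta_i^2}{8x_i+1}.
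\]
It remains to achieve $\frac59E_i\leq\Gamma_i$. Fix a bad $i$ and abbreviate
\[
\gamma=\gamma_{ij},\quad p=p_{ij},\quad p'=x_i-p,\quad R=R_{ij},\quad u_{bc}=u^i_{bc},\quad D_{bc}=D_{ibc}.
\]
Then $\gamma=p-p'-2R>0$, and $-\gamma_{ib}\geq p-p'$ for $b\neq j$.

Let $\varepsilon=(\frac1{10}-\frac{x_i}2)_+$. Take $s_i=0$ if $x_i\geq\frac15$, and $s_i=-\frac1{24}P_{ijj}$ otherwise. In the second case, using $x_j-x_i=\frac12(1-3x_i+\gamma)$, the difference of $\frac56\gamma P_{ijj}^2$ and the first two terms of $\Gamma_i$ equals
\[
\frac{435\gamma-\frac{177}4+216x_i}{529}\,H_{ijj}^2\leq\frac56(\gamma-\varepsilon)H_{ijj}^2.
\]
So in both cases it suffices to prove
\[
\frac32(\gamma-\varepsilon)H_{ijj}^2\leq\frac{144\,\Theta_i^2}{5(8x_i+1)}+\frac32(p-p')\sum_{b\neq j}P_{ibb}^2+2\sum_{b<c}D_{bc}P_{ibc}^2.
\]
We may assume $\gamma>\varepsilon$. Note that $pH_{ijj}=\Theta_i-\sum_{b\neq j}p_{ib}P_{ibb}-2\sum_{b<c}u_{bc}P_{ibc}$. By Cauchy-Schwarz we are reduced to
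\begin{equation}\label{Schur}
\frac{5x_i}{12}+\frac5{96}+\sum_{b\neq j}\frac{p_{ib}^2}{p-p'}+3\sum_{b<c}\frac{u_{bc}^2}{D_{bc}}\leq\frac{p^2}{\gamma-\varepsilon}.
\end{equation}
Terms with $u_{bc}=0$ are omitted. Since $x$ is diagonal,
\begin{equation}\label{Diag}
u_{bc}=-\sum_{l\neq i,b,c}u^l_{bc}\quad\text{for }b\neq c,
\end{equation}
so the remaining terms have $D_{bc}>0$.

\emph{Step 2: proof of \eqref{Schur}.} If $b,c\neq j$, then $u_{bc}^2\leq p_{ib}p_{ic}$ and $D_{bc}\geq x_j\geq p$. These pairs and the first sum in \eqref{Schur} together contribute at most
\[
\frac{p'^2}{p-p'}+\Big(\frac3p-\frac2{p-p'}\Big)\sum_{b<c,\ b,c\neq j}p_{ib}p_{ic}\leq\frac{p'^2}{p-p'}+\frac p{18},
\]
because the bracket is at most $\frac1p$, and is positive only if $p'<\frac p3$.

For the pairs $\{j,c\}$ put $\mu_c=\sum_{l\neq i,j,c}p_{lc}$ and $\nu_c=\sum_{l\neq i,j,c}p_{lj}$. Then $\sum\mu_c=2R$, $\mu_c\leq R$ and $D_{jc}\geq\nu_c+2R-\mu_c\geq\nu_c+R$. Moreover $u_{jc}^2\leq p\,p_{ic}$, and $u_{jc}^2\leq\nu_c\mu_c$ by \eqref{Diag}. These terms vanish if $Rp'=0$. Otherwise, superadditivity of the harmonic mean gives
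\[
\sum_c\frac{u_{jc}^2}{D_{jc}}\leq\sum_c\Big(\frac1{\mu_c}+\frac R{p\,p_{ic}}\Big)^{-1}\leq\frac{2Rpp'}{pp'+2R^2}=p\Big(2r-\frac{4r^3}z\Big),
\]
where $r=R/p$, $\omega=p'/p$ and $z=\omega+2r^2$. On the other hand,
\[
\frac{p^2}\gamma-\frac{p'^2}{p-p'}=x_i+p\sum_{m\geq1}\frac{(2r)^m}{(1-\omega)^{m+1}}\geq x_i+p\,(2r+4r^2+4rz).
\]
Now $4r-4r^2-4rz-12r^3/z\leq4r-(4+8\sqrt3)r^2\leq\frac14$. Also $\frac{p^2}{\gamma-\varepsilon}\geq\frac{p^2}\gamma+\varepsilon$, as $\gamma\leq p$. Hence the right hand side of \eqref{Schur} exceeds the two sums on the left by at least
\[
x_i-\frac p4-\frac p{18}+\varepsilon\geq\frac{25}{36}x_i+\varepsilon\geq\frac{5x_i}{12}+\frac1{18}>\frac{5x_i}{12}+\frac5{96}.\qedhere
\]
\end{proof}

So far $W$ has only been treated as a vector valued $2$-form, and this leads to $t=4$. The remaining symmetries of $W$ give a strict gain.

\begin{lemma}\label{Young}
$G(P)\leq\frac{100}{209}\Sigma(P)$.
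\end{lemma}
\begin{proof}
Let $U=U(P)$ and let $\sigma$ exchange the slots $i,j$. The cyclic identity for $P$ gives $\langle U,(2+\sigma)U\rangle=\frac12\Sigma(P)$. It also shows that $U'=(1+2\sigma)U$ is formed like $U$ from $P_{jim}-P_{mij}$, which is skew in $j,m$.

Let $\tau$ be one of the slot permutations $(jp)$ and $(jq)(pr)$, so that $\tau W=\pm W$. For fixed $i$, the tensor $U$ arises from $W$ by applying a symmetric matrix to the first slot, and $\tau U'$ arises by applying a skew matrix to a different slot. The product of these two operations is skew-adjoint. Hence $\langle U,\tau U'\rangle=0$.

We use Young's orthogonal form \cite[Chapter 3]{JK}, with the slots ordered as $r,q,p,j,i$. Both $U$ and $U'$ are skew in $q,r$ and have shape $(2,1)$ in $p,q,r$. The possible shapes in $j,p,q,r$ are $(3,1)$, $(2,2)$ and $(2,1,1)$. On the three corresponding tableaux, $(jp)$ has the diagonal entries $1,-1,-\frac13$. Those of $(jq)(pr)$ are $0,1,-\frac23$, since only the part which is skew in $j,p$ contributes, and it lies in $\operatorname{Sym}^2\Ext^2V$ for $(2,2)$ and in $\Ext^2\Ext^2V$ for $(2,1,1)$.

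Let $m$ act on the three shapes by $-1,\frac65,\frac15$. These are the entries of $-(jp)+\frac15(jq)(pr)$, so $\langle U,mU'\rangle=0$. Therefore
\[
\tfrac12\Sigma(P)=\langle U,\mathcal MU\rangle,\qquad\mathcal M=2+\sigma+m+m\sigma+\sigma m.
\]
Decompose according to the shape in all five slots. On $(4,1)$ we have $\sigma=1$ and $\mathcal M=0$. On $(2,1,1,1)$ we have $\sigma=-1$ and $\mathcal M=\frac45$. Each other shape arises from two shapes in $j,p,q,r$, and there $\sigma$ is a reflection with diagonal entries $e,-e$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\text{shape}&\text{arises from}&e&\mathcal M_{11}&\mathcal M_{22}&\mathcal M_{12}^2\\\hline
(3,2)&(2,2),\ (3,1)&\frac12&\frac{49}{10}&\frac32&\frac{27}{25}\\
(3,1,1)&(2,1,1),\ (3,1)&\frac14&\frac{51}{20}&\frac54&\frac3{80}\\
(2,2,1)&(2,1,1),\ (2,2)&\frac12&\frac{29}{10}&\frac32&\frac{108}{25}
\end{array}
\]
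All three blocks are positive definite, and $\pi U$ is the first component in the first block. Thus $\frac12\Sigma(P)\geq(\frac{49}{10}-\frac23\cdot\frac{27}{25})|\pi U|^2=\frac{209}{200}G(P)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{Gradient}]
Write $Z=P+Z^s$ with $Z^s$ totally symmetric. Then $\Phi=|Z^s|^2-\frac12|P|^2$. We claim that there is an $S$ with
\[
G(P+S)+\tfrac14|S|^2\leq\theta|P|^2,\qquad\theta=\tfrac12-\tfrac9{4180}.
\]
If $\Sigma(P)\leq|P|^2$, take $S=0$ and use lemma \ref{Young}. Otherwise take $S=\frac9{10}S_0$ with $S_0$ from lemma \ref{Rows}. By convexity,
\[
G(P+S)+\tfrac14|S|^2\leq\tfrac1{10}G(P)+\tfrac9{10}\left(G_2(P+S_0)+\tfrac14|S_0|^2\right)\leq\tfrac12|P|^2-\tfrac9{4180}\Sigma(P),
\]
which proves the claim.

Since $|P|^2=\langle Z,P+S\rangle-\langle Z^s,S\rangle$, estimate \eqref{Duality} and Cauchy-Schwarz yield $|P|^2\leq\theta(|T|^2+4|Z^s|^2)$. Hence $|T|^2+t\Phi\geq(1-\frac12t\theta)|T|^2$, and $\frac12t\theta\leq\frac{484873}{484880}$.
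\end{proof}

\section{The curvature term}\label{SecCurv}

In this section $W$ is viewed as a self-adjoint operator on $\Ext^2V$, normalized by $\tr W^2=1$. The Hilbert-Schmidt norm is denoted by $\|\cdot\|$. With $H_L=-\ad_L^2$,
\begin{equation}\label{Split}
a_0(L)=\|[\ad_L,W]\|^2=2\tr(W^2H_L)+\chi(L),\qquad\chi(L)=-2\tr(\ad_L^*W\ad_LW).
\end{equation}
We write a unit $L$ as $\sum l_a\,e_{2a-1}\wedge e_{2a}$, where $l_1\geq l_2\geq\ldots\geq0$ and $\sum l_a^2=1$.

The first lemma is due to Li-Petersen \cite[Section 3]{LP}. We recall their argument.

\begin{lemma}[Li-Petersen]\label{Bracket}
Let $|L|=1$. If $X_1,\ldots,X_r\in\mathfrak{so}(V)$ are orthonormal, then $\sum|[L,X_s]|^2\leq r+2$. If the block of $\ad_L$ between two orthogonal subspaces has rank $r$, then its squared norm is at most $r+1$.
\end{lemma}
\begin{proof}
The eigenvalues of $H_L$ above $1$ have the form $(l_a+l_b)^2$, and each pair $a<b$ occurs twice. No two such pairs are disjoint, so they form a star or a triangle. If there are $m$ pairs, then $\sum(l_a+l_b)^2\leq m+1$ in both cases. Thus $\tr(H_L-1)_+\leq2$, which gives the first claim. For the second, apply the first to the $2r$ singular vectors of the block.
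\end{proof}

\begin{lemma}\label{Cross}
Let $\{\Xi_\alpha\}$ be an orthonormal basis of $\mathfrak{so}(V)$ with structure constants $c_{\alpha\beta\gamma}$, and let $w_1\leq w_2\leq\ldots$ be real numbers. Then for every $l$,
\[
X:=-2\sum_{\alpha\leq l}\sum_{\beta,\gamma}c_{\alpha\beta\gamma}^2w_\beta w_\gamma\leq2l|w|^2+\min\Big\{2|w|^2,\ 4\sum_{\alpha\leq l}w_\alpha^2\Big\}.
\]
\end{lemma}
\begin{proof}
Let $K_{\beta\gamma}=\sum_{\alpha\leq l}c_{\alpha\beta\gamma}^2$. Lemma \ref{Bracket} gives
\begin{equation}\label{RowCol}
\sum_\beta K_{\beta\gamma}\leq l+2,\qquad\sum_{\gamma\leq l}K_{\beta\gamma}+2\sum_{\gamma>l}K_{\beta\gamma}\leq2l\quad\text{for }\beta\leq l.
\end{equation}
For the second bound take $L=\Xi_\beta$. Use the $l-1$ other $\Xi_\alpha$ with $\alpha\leq l$, together with an orthonormal basis for the projections of the $[L,\Xi_\alpha]$ to $\operatorname{span}\{\Xi_\gamma\}_{\gamma>l}$.

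\emph{Case 1: $w_l\geq0$.} Terms with $\beta,\gamma>l$ are nonpositive. If all three indices are at most $l$, use $-2(w_\alpha w_\beta+w_\beta w_\gamma+w_\gamma w_\alpha)\leq w_\alpha^2+w_\beta^2+w_\gamma^2$. If $\beta\leq l<\gamma$, use $-2w_\beta w_\gamma\leq aw_\gamma^2+w_\beta^2/a$ with $0<a\leq1$. By \eqref{RowCol},
\[
X\leq2a(l+2)\sum_{\gamma>l}w_\gamma^2+\frac{2l}a\sum_{\beta\leq l}w_\beta^2.
\]
The choices $a=\frac l{l+2}$ and $a=\sqrt{\frac l{l+2}}$ give the two bounds.

\emph{Case 2: $w_l<0$.} Let $y_1\geq y_2\geq\ldots$ be the absolute values of the negative $w_\beta$, and let $z_1\geq z_2\geq\ldots$ be the positive $w_\gamma$. Let $K(d,b)$ be the sum of $K_{\beta\gamma}$ over the indices which belong to $y_1,\ldots,y_d$ and to $z_1,\ldots,z_b$. Then
\[
K(d,b)\leq ld,\qquad K(d,b)\leq v_b:=\min\{b(l+2),(b+1)l\}.
\]
The first bound follows from \eqref{RowCol} if $d\leq l$. If $d>l$, it follows from lemma \ref{Bracket}, because the block of $\ad_{\Xi_\alpha}$ annihilates $\Xi_\alpha$ and so has rank at most $d-1$. The second bound follows from \eqref{RowCol} and lemma \ref{Bracket}.

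Define step functions on $(0,\infty)$ by $y=y_d$ on $(l(d-1),ld]$ and $z=z_b$ on $(v_{b-1},v_b]$, extended by zero. Summation by parts in both indices gives $X\leq4\int yz$. Since $\int y^2=l\sum y_d^2$ and $\int z^2\leq(l+2)\sum z_b^2$, we get $X\leq2\sqrt{l(l+2)}\,|w|^2\leq(2l+2)|w|^2$.

Next let $v=\max\{l^2,2\}$, and let $a$ be the function which equals $a_*=\frac v{v+2l}$ on $(0,v]$ and $1$ afterwards. Since $a_*v_b\leq lb$ and $(1-a_*)v\geq l$, we have $\int_0^{v_b}a\leq lb$. Hence $\int az^2\leq l\sum z_b^2$. As $y$ is nonincreasing,
\[
\int\frac{y^2}a=l\sum y_d^2+\frac{2l}v\int_0^vy^2\leq l\sum y_d^2+2\sum_{\alpha\leq l}w_\alpha^2.
\]
Now use $X\leq2\int(az^2+y^2/a)$.
\end{proof}

For a symmetric endomorphism $C$ of $V$ let $\hat C$ be its action on $\Ext^2V$. If $\varrho\geq0$ is an operator on $\Ext^2V$ of trace $1$, define its \emph{contraction} $x$ by $\tr(\varrho\hat C)=2\langle x,C\rangle$. Then $0\leq x\leq\frac12$, and for $\varrho=W^2$ this is the tensor $x$ of section \ref{SecPre}.

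\begin{lemma}\label{OneBody}
If $|L|=1$ and $\varrho L=w^2L$, then
\[
2\tr(\varrho H_L)+4\min\{w^2,\tfrac12\}+4|Lx|^2\leq2+8|x|^2.
\]
\end{lemma}
\begin{proof}
We may assume that $n$ is even, by extending $\varrho$ by zero. Let $\Pi_a$ be the projection onto $V_a=\operatorname{span}\{e_{2a-1},e_{2a}\}$. Put $y_a=\langle x,\Pi_a\rangle$ and $\beta=(2l_1^2-1)_+$. Choose $e_1,e_2$ such that $x_{12}=0$ and $\zeta=x_{11}-x_{22}\geq0$.

On symmetric $2$-tensors, $-L^2$ annihilates the $\Pi_a$. It equals $4l_1^2$ on the trace-free tensors of $V_1$, and is at most $2$ on their complement. Hence
\begin{equation}\label{Lx}
2|x|^2-|Lx|^2\geq|y|^2-\beta\zeta^2.
\end{equation}
Moreover $4\zeta^2\leq2\zeta=\tr(\varrho\hat E)$, where $E=e_1\otimes e_1-e_2\otimes e_2$.

We will find $\gamma\geq0$ and $C=\sum c_a\Pi_a\geq0$ such that $\tau=\frac12(\gamma+|c|^2)\leq1$ and
\begin{equation}\label{Operator}
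N=\gamma+2\hat C-2H_L-\beta\hat E\geq0,\qquad\langle NL,L\rangle=\gamma+4\sum c_al_a^2\geq4\tau.
\end{equation}
Then $\tr(\varrho N)\geq4\tau w^2$, and therefore
\[
2\tr(\varrho H_L)+4\beta\zeta^2+4\tau w^2\leq\gamma+4\sum c_ay_a\leq2\tau+4|y|^2.
\]
Together with \eqref{Lx} and $4\min\{w^2,\frac12\}\leq4\tau w^2+2(1-\tau)$, this proves the lemma.

If $\beta=0$, take $\gamma=0$ and $c_a=2l_a^2$. Then $\tau=2\sum l_a^4\leq1$, and \eqref{Operator} is clear.

If $\beta>0$, take $\gamma=\frac\beta{2-\beta}$, $c_1=1$ and $c_b=\kappa l_b^2$ for $b\geq2$, where $\kappa=\frac{4+\beta}{2-\beta}\geq2$. The inequality $N\geq0$ needs to be checked only on $V_1\wedge V_b$. There $\hat E$ anticommutes with $H_L-l_1^2-l_b^2$, so the top eigenvalue of $2H_L+\beta\hat E$ is
\[
2l_1^2+2l_b^2+\sqrt{16l_1^2l_b^2+\beta^2}\leq1+\beta+2l_b^2+\frac{8(1+\beta)l_b^2+\beta^2}{2(2-\beta)}+\frac{2-\beta}2=\gamma+2+2c_b.
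\]
Let $s=\sum_{b\geq2}l_b^4\leq\frac14(1-\beta)^2$. The two remaining conditions read $\gamma+\kappa^2s\leq1$ and $\gamma+2\kappa(\kappa-2)s\leq2\beta$. After inserting the bound for $s$ they reduce to $7\beta^2+\beta^3\geq0$ and $2\beta+3\beta^2\leq7$, respectively.
\end{proof}

\begin{proposition}\label{Curvature}
Let $V=\bigoplus V_i$ be an orthogonal decomposition. Suppose that $W$ preserves each $V_i\wedge V_j$, and that $\fR-W$ is a scalar on each of these subspaces. Let $\{\Xi_\alpha\}$ be a common orthonormal eigenbasis adapted to them. Then for all $\Lambda\in\R$ the eigenvalues $\lambda_\alpha$ of $\fR$ satisfy
\[
\sum_\alpha(\Lambda-\lambda_\alpha)_+\left(a_4(\Xi_\alpha)-4-8|x|^2\right)\leq0.
\]
\end{proposition}
\begin{proof}
We treat each subspace separately. Order the eigenvectors in $\Ext^2V_1=\mathfrak{so}(V_1)$ by increasing $\lambda_\alpha$. The eigenvalues $w_\alpha$ of $W$ are then increasing as well. On the complement of $\Ext^2V_1$ each $\ad_{\Xi_\alpha}$ has operator norm at most $1$. So lemma \ref{Cross}, applied to $V_1$, gives
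\[
\sum_{\alpha\leq l}\chi(\Xi_\alpha)\leq2l+\min\Big\{2,\ 4\sum_{\alpha\leq l}w_\alpha^2\Big\}\leq\sum_{\alpha\leq l}\left(2+4\min\{w_\alpha^2,\tfrac12\}\right).
\]
By \eqref{Split} and lemma \ref{OneBody}, $\sum_{\alpha\leq l}(a_4(\Xi_\alpha)-4-8|x|^2)\leq0$ for every $l$. Since $(\Lambda-\lambda_\alpha)_+$ is nonincreasing, the contribution of $\Ext^2V_1$ is nonpositive.

Now let $L\in\mathfrak p=V_1\wedge V_2$ be a unit eigenvector. We show that $a_4(L)\leq4+8|x|^2$. The map $\ad_L$ exchanges $\mathfrak p$ and $\mathfrak k=\Ext^2V_1\oplus\Ext^2V_2$, and has operator norm at most $1$ on the complement of $\mathfrak k\oplus\mathfrak p$. From
\[
H_L(u\wedge v)=-L^2u\wedge v-u\wedge L^2v-2Lu\wedge Lv
\]
we see that the four blocks $H_{ij}$ of $H_L$ on $\mathfrak k$ have operator norm at most $l_1^2+l_2^2\leq1$. Let $W_1,W_2$ be the two blocks of $W_{\mathfrak k}$. Then
\begin{align*}
-4\tr(\ad_L^*W_{\mathfrak k}\ad_LW_{\mathfrak p})&\leq2\|W_{\mathfrak p}\|^2+2\tr(W_{\mathfrak k}H_LW_{\mathfrak k}H_L)\\
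&\leq2\|W_{\mathfrak p}\|^2+2\|W_{\mathfrak k}\|^2+4\tr(W_1H_{12}W_2H_{21}).
\end{align*}
Hence $a_0(L)\leq2+2\tr(\varrho H_L)$ for
\[
\varrho=W^2+W_1H_{12}W_2+W_2H_{21}W_1\geq0.
\]
This operator has the same trace and the same contraction as $W^2$, and $L$ is an eigenvector. So lemma \ref{OneBody} applies.
\end{proof}

\section{Manifolds with divergence free Weyl tensors}\label{SecWeyl}

Let $(M,g)$ be compact of dimension $n\geq4$, with divergence free Weyl tensor $W$. Then the Schouten tensor is a Codazzi tensor. By a theorem of Derdzi\'nski-Shen \cite{DS}, the curvature operator preserves $V_i\wedge V_j$ for any two eigenspaces $V_i,V_j$ of a Codazzi tensor, equal or not. Thus proposition \ref{Curvature} applies wherever $W\neq0$.

It suffices to prove $\nabla W=0$, as in \cite[Section 2]{PW22}. Indeed, a Riemannian manifold with parallel Weyl tensor is locally symmetric or locally conformally flat \cite{DR}. Our assumptions imply nonnegative Ricci curvature, since $\operatorname{Ric}(e,e)$ is the trace of $\fR$ on the $(n-1)$-dimensional space $e\wedge TM$. By \cite{Nor}, the universal cover of a compact locally conformally flat manifold with nonnegative Ricci curvature is conformal to $S^n$ or isometric to $\R\times S^{n-1}$ or $\R^n$.

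In view of corollary \ref{Parallel} and proposition \ref{Gradient}, we only need $\sum\lambda_\alpha a_t(\Xi_\alpha)\geq0$ on $\{W\neq0\}$ for one fixed $t\in[0,4+\frac1{58}]$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Take $t=4$ and $C=4+8|x|^2$. Since $|x|^2\geq\frac1n$, formula \eqref{Total} gives
\[
\sum a_4(\Xi_\alpha)=4(n-1)+8(n|x|^2-1)\geq\frac{n(n-1)}{n+2}\,C.
\]
Proposition \ref{Curvature} and lemma \ref{Weights} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Take $t=4+\frac1{58}$ and $C=4+2t|x|^2-\frac{2t}{n-1}$. By \eqref{Total}, $\sum a_t(\Xi_\alpha)\geq(n-1)C$. It remains to check the second hypothesis of lemma \ref{Weights}. Note that $|Lx|^2\leq2x_1^2$ for $|L|=1$.

Suppose first that $x_2\geq\frac1{65}$. Since $n-1\geq233\cdot65^2$, we have $\frac{2t}{n-1}\leq\frac1{29}x_2^2$, and so
\[
a_t(L)-C\leq a_4(L)-4-8|x|^2+\frac{x_1^2-|x|^2}{29}+\frac{2t}{n-1}\leq a_4(L)-4-8|x|^2.
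\]
Proposition \ref{Curvature} gives the claim.

Suppose now that $x_2\leq\frac1{65}$, and normalize $|W|=1$. In an ordered eigenbasis of $x$ write $L=A-A^*$ with $A$ strictly upper triangular, so that $Ae_1=0$ and $\tr A^*A=1$. Applying $A$ to one slot of $W$ gives a tensor of squared norm $\langle x,A^*A\rangle\leq x_2$. Hence
\[
|AW|^2\leq16x_2,\qquad|A^*W|^2=|AW|^2+4\langle x,[A,A^*]\rangle\leq16x_2+2.
\]
It follows that $|LW|^2\leq\frac1{65}(4+\sqrt{146})^2<3.98$. Thus $a_t(L)\leq3.98+2t|x|^2\leq C$ for every unit $L$.

The optimality statement is example \ref{Sharp} below.
\end{proof}

\begin{example}\label{Sharp}
The curvature operator of $S^1\times S^{n-1}$ has an $(n-1)$-dimensional kernel, and its other eigenvalues are $1$. Given $k>n-1$, every sufficiently $C^2$-close metric therefore has $k$-nonnegative curvature operator. Choose such a metric which is conformal to the product and has nonconstant scalar curvature. Its Weyl tensor vanishes, it is not locally symmetric, and the fundamental group is infinite.
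\end{example}

\begin{example}
Consider the homogeneous Sasaki-Einstein metric on the circle bundle $S^2\times S^3\to S^2\times S^2$, where both factors of the base have curvature $6$. By O'Neill's formulas, $\fR=\operatorname{id}+W$, where $W$ is the pullback of the anti-self-dual Weyl tensor of the base. Its nonzero eigenvalues are $-2,-2,4$. Hence $\fR$ has the eigenvalues $-1,-1,1,\ldots,1,5$ and is $4$-nonnegative. The kernel of $h$ is spanned by the Reeb field, which is not parallel, so $\nabla W\neq0$. Thus Theorem \ref{ThmA} is false for $n=5$.
\end{example}

\section{K\"ahler manifolds with divergence free Bochner tensors}\label{SecKaehler}

We now use section \ref{SecPre} with the Bochner tensor $B$ in place of $W$. The gradient term is much better in this case.

\begin{lemma}\label{KaehlerGradient}
If $B$ is divergence free, then $\Phi\geq-\frac18|B|^2|\nabla B|^2$.
\end{lemma}
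\begin{proof}
As $h$ is Hermitian, $Z=\nabla h$ satisfies, in a unitary frame,
\[
\Phi=2\sum Z_{ab\bar c}\overline{Z_{ba\bar c}}\geq-2|Y|^2,\qquad Y_{ab\bar c}=\tfrac12(Z_{ab\bar c}-Z_{ba\bar c}),
\]
where $|Y|^2=\sum|Y_{ab\bar c}|^2$. For real indices $q,r$ put $F=B_{\cdot\cdot qr}$ and $T=(\nabla B)_{\cdot\cdot\cdot qr}$. Then $F$ is a $(1,1)$-form, and $T_{ab\bar c}=T_{ba\bar c}$ by the second Bianchi identity. Diagonalize $F$, with $|F|^2=2\sum f_a^2$. The contribution of $(q,r)$ to $Y_{ab\bar c}$ has modulus $\frac12|f_a-f_b||T_{ab\bar c}|$. Since $|T|^2=4\sum|T_{ab\bar c}|^2$, the contribution to $Y$ has norm at most $\frac14|F||T|$. Summing over $q,r$ gives $|Y|\leq\frac14|B||\nabla B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Take $t=\frac{8(m-1)}m<8$. Only eigenvectors in $\mathfrak u(m)$ contribute to the curvature term. Over these, $\sum|\Xi_\alpha B|^2=4(m+1)|B|^2$, see \cite[Section 3]{PW22}, and $\sum|\Xi_\alpha x|^2=2m|x|^2-1$. Hence
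\[
\sum a_t(\Xi_\alpha)\geq(m-1)C,\qquad C=4+16|x|^2.
\]
Let $L\in\mathfrak u(m)$ be a unit vector in normal form, with complex lines $V_a$, and let $y_a$ be as in the proof of lemma \ref{OneBody}. Then $\zeta=0$, so \eqref{Lx} gives $t|Lx|^2\leq16|x|^2-8|y|^2$.

Expand $B$ in a complex eigenbasis of $L$. On each component the eigenvalue of $L$ has modulus at most $\sqrt8$, by \cite[Lemma 2.2]{PW21}. Its modulus is also at most the sum of the $l_a$ over the four slots. Therefore
\[
\frac{|LB|^2}{|B|^2}\leq4\sqrt8\sum l_ay_a\leq8\sqrt2\,|y|\leq4+8|y|^2,
\]
and $a_t(L)\leq C$. Lemmas \ref{Weights} and \ref{KaehlerGradient} and corollary \ref{Parallel} imply $\nabla B=0$. A compact K\"ahler manifold with parallel Bochner tensor is locally symmetric, as shown in the proof of \cite[Theorem B]{PW22}.
\end{proof}

\end{document}
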